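# A short proof of Lücke's theorem on structural reflection and shrewd cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lücke proved that the least cardinal satisfying the reflection principle SR⁻ for Σ₂-definable classes is the least weakly shrewd cardinal. He also proved that this principle, even for parameter-free Σ₁(Cd)-definable classes, is equiconsistent with a shrewd cardinal. We give a short proof of both statements from textbook facts. It uses no embedding characterizations, no hyper-shrewd or remarkable cardinals, and no theory of $0^\#$. The same method proves Lücke's results on subtle cardinals and the continuum, and removes the hypothesis "$0^\#$ does not exist" from one of them.

## 1. Introduction

We work in ZFC. Languages are countable, with symbols coded by natural numbers.

Let $\mathcal C$ be a class of structures of the same type and let $\kappa$ be an infinite cardinal. The principle $\mathrm{SR}^-_{\mathcal C}(\kappa)$ of Bagaria and Väänänen [3] says that for every $B\in\mathcal C$ of cardinality $\kappa$, some member of $\mathcal C$ of cardinality less than $\kappa$ embeds elementarily into $B$. We write $\mathrm{SR}^-_n(\kappa)$ if $\kappa$ is an infinite cardinal and this holds for every $\mathcal C$ that is $\Sigma_n$-definable with parameters in $H(\kappa)$.

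We use two large cardinal properties of an infinite cardinal $\kappa$. In both, $\Phi$ ranges over all formulas of set theory.

- $\kappa$ is *shrewd* (Rathjen [11]) if, whenever $A\subseteq V_\kappa$ and $V_{\kappa+\beta}\models\Phi(A,\kappa)$, there are $\alpha,\bar\beta<\kappa$ with $V_{\alpha+\bar\beta}\models\Phi(A\cap V_\alpha,\alpha)$.
- $\kappa$ is *weakly shrewd* (Lücke [6]) if, whenever $A\subseteq\kappa$, $\theta>\kappa$ is a cardinal and $H(\theta)\models\Phi(A,\kappa)$, there are cardinals $\alpha<\bar\theta$ with $\alpha<\kappa$ and $H(\bar\theta)\models\Phi(A\cap\alpha,\alpha)$.

Let $\mathcal W$ be the class of structures $\langle X,\in,\lambda\rangle$ such that $\lambda$ is an infinite cardinal, $|X|=\lambda$, and $\lambda+1\subseteq X\prec H(\theta)$ for some cardinal $\theta>\lambda$. A $\Sigma_1(Cd)$ formula is a $\Sigma_1$ formula that may use a predicate for the class of cardinals.

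The main result of [6] consists of a characterization and an equiconsistency.

**Theorem A** ([6, Theorem 1.7]). *The following are equivalent for every cardinal $\kappa$.*

1. *$\kappa$ is the least weakly shrewd cardinal.*
2. *$\kappa$ is the least cardinal such that $\mathrm{SR}^-_{\mathcal W}(\kappa)$ holds.*
3. *$\kappa$ is the least cardinal such that $\mathrm{SR}^-_2(\kappa)$ holds.*

**Theorem B** ([6, Theorem 1.5]). *The following are equiconsistent over ZFC.*

1. *There is a shrewd cardinal.*
2. *There is $\kappa$ such that $\mathrm{SR}^-_{\mathcal C}(\kappa)$ holds for every $\mathcal C$ that is $\Sigma_1(Cd)$-definable without parameters.*
3. *There is $\kappa$ such that $\mathrm{SR}^-_2(\kappa)$ holds.*

### Previous proofs

The proofs in [6] start by characterizing shrewdness and weak shrewdness through Magidor-style elementary embeddings (Lemmas 2.1 and 3.1 there). Theorem B then uses four further ingredients:

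- an analysis of weakly shrewd cardinals that are not $\Sigma_2$-reflecting (Lemma 3.5);
- the auxiliary notion of a hyper-shrewd cardinal (Lemmas 3.7 and 3.8);
- an argument of Kunen that puts restrictions of embeddings into $L$ (Proposition 3.9);
- a case split on $0^\#$, using Kunen's theorem on embeddings between levels of $L$ in one case, and results of Schindler and Wilson on remarkable cardinals in the other.

The results are surveyed in [1]. The later papers [2, 7, 8] strengthen and generalize the embedding characterizations and build on them. I know of no simpler proof of Theorems A and B in the literature.

### What is new

The theorems are Lücke's, and the contribution here is the proof. We work with a witness to the *failure* of weak shrewdness, which we call a description. Two observations then replace the machinery above.

- If $j$ is an embedding into a sufficiently correct member of $\mathcal W$, then $j(\operatorname{crit} j)$ has no description (Lemma 4). We never need to know where the critical point is, or whether $j$ belongs to the model under discussion. So one paragraph handles both $V$ and $L$, and $0^\#$ plays no role.
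- An inaccessible weakly shrewd cardinal is shrewd up to the next inaccessible (Lemma 5). This follows by adding one clause to the formula being reflected.

Sections 2 and 3 contain the whole proof of Theorems A and B. Section 4 is a supplement that proves Theorems 1.9–1.11 of [6] by the same method, with one hypothesis removed. The separate results of [6] on local classes are not treated.

## 2. Standard facts

We identify formulas that are equivalent in ZFC, and quantify over $\Sigma_2$ formulas through the usual $\Sigma_2$ truth predicate. For background see [4].

**(F1)** If $\theta$ is an uncountable cardinal, then $H(\theta)\prec_{\Sigma_1}V$ (Lévy). Hence a $\Sigma_2$ statement true in $H(\theta)$ is true. The same holds inside $L$, where $H(\theta)^L=L_\theta$. By the reflection theorem, there are arbitrarily large cardinals $\theta$ with $H(\theta)\prec_{\Sigma_2}V$ and $L_\theta\prec_{\Sigma_2}L$.

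**(F2)** The relations "$\theta$ is a cardinal", "$y=V_\gamma$" and "$y=H(\theta)$" are $\Sigma_2$. The relation "$y=L_\gamma$" and satisfaction in set structures are $\Delta_1$. So for any formula $\psi$, the statement
$$\exists\gamma\,(x\in V_\gamma\ \wedge\ V_\gamma\models\psi(x))$$
is $\Sigma_2$. Conversely, every $\Sigma_2$ formula $\varphi(x)$ can be written in this form. By (F1), we may let $\psi$ say that there is no largest ordinal and that $H(\theta)\models\varphi(x)$ for some uncountable cardinal $\theta$.

**(F3)** For an infinite cardinal $\kappa$, every $x\in H(\kappa^+)$ is *coded* by a subset of $\kappa$: copy the membership relation on $\operatorname{tc}(\{x\})$ to an ordinal $\le\kappa$ and apply Gödel pairing. The relation "$A$ codes $x$" is $\Sigma_1$, and each $A$ codes at most one set.

## 3. Proof of Theorems A and B

**Definition.** A *description* of an ordinal $\kappa$ is a pair $(\varphi,A)$, where $\varphi$ is a $\Sigma_2$ formula and $A\subseteq\kappa$, such that $\varphi(\kappa,A)$ is true and $\varphi(\alpha,A\cap\alpha)$ is false for all $\alpha<\kappa$.

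**Lemma 1.** *An ordinal has no description if and only if it is a weakly shrewd cardinal. Weakly shrewd cardinals are weakly inaccessible, and shrewd cardinals are weakly shrewd.*

*Proof.* The following table gives a description of every ordinal $\kappa$ that is not weakly inaccessible.

| $\kappa$ | $A$ | $\varphi(\alpha,A)$ |
|---|---|---|
| $0$, respectively $\omega$ | $\emptyset$ | $\alpha=0$, respectively $\alpha=\omega$ |
| $\beta+1$ | $\{\beta\}$ | $A\ne\emptyset$ |
| $\beta^+$ | $\{\beta\}$ | $A\neq\emptyset$ and $\alpha$ is a cardinal |
| a limit of cofinality $\lambda<\kappa$ | cofinal, of order type $\lambda$, with minimum $\lambda$ | $A\ne\emptyset$ and $\operatorname{otp}A=\min A$ |

So let $\kappa$ be an infinite cardinal. If $\Phi$ and $A$ witness that $\kappa$ is not weakly shrewd, then $\kappa$ is described by $A$ and the formula "$\alpha$ is a cardinal and $H(\theta)\models\Phi(A,\alpha)$ for some cardinal $\theta>\alpha$".

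Now let $\varphi(\kappa,A)$ be a true $\Sigma_2$ statement with $A\subseteq\kappa$. Suppose that $\kappa$ is weakly shrewd. Apply the definition to "$\varphi(\kappa,A)$ and $\kappa$ is a nonzero limit ordinal", which holds in some $H(\theta)$. We get cardinals $\alpha<\bar\theta$ with $\omega\le\alpha<\kappa$ and $H(\bar\theta)\models\varphi(\alpha,A\cap\alpha)$. By (F1), $\varphi(\alpha,A\cap\alpha)$ is true.

If instead $\kappa$ is shrewd, we get such an $\alpha<\kappa$ by applying shrewdness to the formula $\psi$ from (F2). In either case $\kappa$ has no description. ∎

### From weak shrewdness to reflection

The conclusion of the next lemma is modelled on Miyamoto's $H_{\kappa^+}$-reflecting cardinals [10].

**Lemma 2.** *Let $\kappa$ be weakly shrewd, and let $\varphi(x)$ be a true $\Sigma_2$ statement with $x\in H(\kappa^+)$. Then there is $X\prec H(\kappa^+)$ with $x,\kappa\in X$ and $X\cap\kappa\in\kappa$ such that $\varphi(\pi(x))$ is true, where $\pi$ is the transitive collapse of $X$.*

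*Proof.* Let $A\subseteq\kappa$ code $x$. Since $\kappa$ is regular and uncountable, there is a continuous chain $\langle X_\xi:\xi<\kappa\rangle$ of elementary submodels of $H(\kappa^+)$, each of size less than $\kappa$, with $x,\kappa,A\in X_0$ and $\xi\in X_{\xi+1}$. The set $C=\{\alpha<\kappa: X_\alpha\cap\kappa=\alpha\}$ is club. Consider the true $\Sigma_2$ statement

> $\kappa$ is a nonzero limit ordinal, $C$ is unbounded in $\kappa$, and $A$ codes a set satisfying $\varphi$.

View it as a statement about $\kappa$ and the single set $\{2\xi:\xi\in A\}\cup\{2\xi+1:\xi\in C\}$. Since $\kappa$ has no description, it also holds of $\alpha$, $A\cap\alpha$ and $C\cap\alpha$ for some $\alpha<\kappa$.

Then $\alpha\in C$. Put $X=X_\alpha$. By elementarity and (F3), the set coded by $A\cap\alpha=\pi(A)$ is $\pi(x)$. So $\varphi(\pi(x))$ holds. ∎

**Corollary 3.** *Let $\kappa$ be weakly shrewd and let $z\in H(\kappa)$.*

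*(a) $\mathrm{SR}^-_{\mathcal C}(\kappa)$ holds for every $\mathcal C$ that is $\Sigma_2$-definable from $z$.*

*(b) Suppose that $A\subseteq\kappa$, or that $\kappa$ is inaccessible and $A\subseteq V_\kappa$. If $\varphi(\kappa,A,z)$ is a true $\Sigma_2$ statement, then $\varphi(\alpha,A\cap V_\alpha,z)$ holds for some $\alpha<\kappa$.*

*Proof.* Let $X$ be any model as in Lemma 2, and put $\alpha=X\cap\kappa=\pi(\kappa)$. If $y\in X\cap H(\kappa)$, then $X$ contains an enumeration of $\operatorname{tc}(\{y\})$ of length less than $\alpha$. So $\operatorname{tc}(\{y\})\subseteq X$ and $\pi(y)=y$. If $\kappa$ is inaccessible, applying this to $y=V_\beta$ for $\beta<\alpha$ shows that $X\cap V_\kappa=V_\alpha$.

(a) We may close $\mathcal C$ under isomorphism and assume that the given $B\in\mathcal C$ has universe $\kappa$. Apply Lemma 2 to $x=(B,z)$ and the statement "$B\in\mathcal C$". Since $\pi(z)=z$, we get $\pi(B)\in\mathcal C$. The structure $\pi(B)$ is the restriction of $B$ to $X\cap\kappa=\alpha$. It is an elementary substructure because $B\in X\prec H(\kappa^+)$.

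(b) Apply Lemma 2 to $x=(\kappa,A,z)$. Then $\pi(x)=(\alpha,A\cap V_\alpha,z)$. ∎

### From reflection to weak shrewdness

Let $M$ be $V$ or $L$. Let $\mathcal W_M$ be the class of structures $\langle X,\in,\lambda\rangle$ such that $\lambda$ is an infinite cardinal, $|X|=\lambda$, and $\lambda+1\subseteq X\prec H(\theta)^M$ for some cardinal $\theta>\lambda$. Cardinals are computed in $V$, and $X$ need not belong to $M$.

By (F2), $\mathcal W_V=\mathcal W$ is $\Sigma_2$-definable and $\mathcal W_L$ is $\Sigma_1(Cd)$-definable, both without parameters.

The next proof pulls a counterexample back to a critical point. This device goes back to Magidor [9] and is also used in [6]. Here it is applied to descriptions.

**Lemma 4.** *If $\mathrm{SR}^-_{\mathcal W_M}(\kappa)$ holds, then some $\nu\le\kappa$ is weakly shrewd in $M$.*

*Proof.* Choose a cardinal $\theta>\kappa$ with $H(\theta)^M\prec_{\Sigma_2}M$, and choose $Y\prec H(\theta)^M$ of size $\kappa$ with $\kappa+1\subseteq Y$. Apply the hypothesis to $\langle Y,\in,\kappa\rangle$. We get infinite cardinals $\lambda<\bar\theta$, a model $X\prec H(\bar\theta)^M$ with $\lambda+1\subseteq X$, and an elementary embedding
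$$j:X\to H(\theta)^M\qquad\text{with}\qquad j(\lambda)=\kappa>\lambda .$$
Let $\mu\le\lambda$ be the least ordinal moved by $j$, and put $\nu=j(\mu)$. Then $\mu<\nu\le\kappa$.

Suppose that $\nu$ has a description in $M$, with formula $\varphi$. Being a description of $\nu$ is absolute between $M$ and $H(\theta)^M$. So by elementarity there is $a\in X$, with $a\subseteq\mu$, such that $(\varphi,j(a))$ is a description of $\nu$ in $M$.

Then $\varphi(\mu,a)$ holds in $X$, hence in $H(\bar\theta)^M$, and hence in $M$ by (F1). But $a=j(a)\cap\mu$, because $\mu\subseteq X$ and $j$ is the identity on $\mu$. This contradicts the definition of a description. By Lemma 1 applied in $M$, the ordinal $\nu$ is weakly shrewd in $M$. ∎

**Proof of Theorem A.** If $\kappa$ is weakly shrewd, then $\mathrm{SR}^-_2(\kappa)$ holds by Corollary 3(a). If $\mathrm{SR}^-_2(\kappa)$ holds, then so does $\mathrm{SR}^-_{\mathcal W}(\kappa)$. If $\mathrm{SR}^-_{\mathcal W}(\kappa)$ holds, then some $\nu\le\kappa$ is weakly shrewd by Lemma 4. So if one of the three properties has an instance, all three do, and their least instances agree. ∎

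### From weak shrewdness to shrewdness

**Lemma 5.** *Let $\kappa$ be inaccessible and weakly shrewd. If $\eta$ is the least inaccessible above $\kappa$, then $\kappa$ is shrewd in $V_\eta$. If there is no inaccessible above $\kappa$, then $\kappa$ is shrewd.*

*Proof.* Let $A\subseteq V_\kappa$ and $V_{\kappa+\beta}\models\Phi(A,\kappa)$, where $\beta<\eta$ if $\eta$ exists. Then the following statement about $\kappa$ and $A$ is true:

> There is $\beta$ such that $V_{\kappa+\beta}\models\Phi(A,\kappa)$ and the interval $(\kappa,\kappa+\beta]$ contains no inaccessible.

It is $\Sigma_2$, because the condition on $\beta$ can be checked in $V_{\kappa+\beta+\omega}$. Corollary 3(b) gives $\alpha<\kappa$ and $\bar\beta$ such that $V_{\alpha+\bar\beta}\models\Phi(A\cap V_\alpha,\alpha)$ and $(\alpha,\alpha+\bar\beta]$ contains no inaccessible. Since $\kappa$ is inaccessible, $\alpha+\bar\beta<\kappa$. ∎

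**Proof of Theorem B.** Statement (1) implies (3) by Lemma 1 and Corollary 3(a).

Statement (3) implies (2) because $\Sigma_1(Cd)$ formulas are $\Sigma_2$. Indeed, such a formula holds if and only if it holds in some $H(\theta)$, and $H(\theta)$ identifies its cardinals correctly.

Assume (2). Lemma 4 with $M=L$ gives $\nu$ that is weakly shrewd in $L$. By Lemma 1 and GCH in $L$, the cardinal $\nu$ is inaccessible in $L$. By Lemma 5 applied in $L$, it is shrewd either in $L$ or in $L_\eta$ for some $\eta$ inaccessible in $L$. Either way we have a model of ZFC with a shrewd cardinal. ∎

## 4. Supplement: subtle cardinals and the continuum

An infinite cardinal $\delta$ is *subtle* (Jensen and Kunen [5]) if, for every club $C\subseteq\delta$ and every sequence $\langle d_\alpha:\alpha<\delta\rangle$ with $d_\alpha\subseteq\alpha$, there are $\alpha<\beta$ in $C$ with $d_\alpha=d_\beta\cap\alpha$. Subtle cardinals are inaccessible. Let $T$ be the theory $\mathrm{ZFC}+\{\mathrm{SR}^-_n(\dot c):n\ge1\}$, where $\dot c$ is a new constant.

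**Theorem C.** *Let $\kappa$ be weakly shrewd but not shrewd. Then there is a cardinal $\delta>\kappa$ such that $\{\delta\}$ is $\Sigma_2$-definable with parameters in $H(\kappa)$. For every such $\delta$, the following hold.*

1. *For each $n\geq1$ and $\alpha<\kappa$, there is $\rho\in(\alpha,\delta)$ with $\mathrm{SR}^-_n(\rho)$.*
2. *If $\kappa$ is inaccessible, then $\langle V_\eta,\in,\kappa\rangle\models T$ for some inaccessible $\eta\in(\kappa,\delta)$.*
3. *Some ordinal in $(\kappa,\delta]$ is subtle in $L$.*
4. *$\kappa$ is shrewd in $L_\eta$ for some $\eta>\kappa$ that is inaccessible in $L$.*

**Theorem D.**

1. *The least subtle cardinal is a stationary limit of inaccessible weakly shrewd cardinals that are not shrewd.*
2. *If some weakly shrewd cardinal is not shrewd, then $T$ has a transitive set model.*
3. *The following are equiconsistent over ZFC:*
   - *(a) there is a subtle cardinal;*
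   - *(b) some weakly shrewd cardinal is not shrewd;*
   - *(c) some inaccessible weakly shrewd cardinal is not shrewd;*
   - *(d) some weakly shrewd cardinal is not inaccessible;*
   - *(e) some weakly shrewd cardinal is below $2^{\aleph_0}$;*
   - *(f) the theory $T+{}$"$\dot c<2^{\aleph_0}$".*

These statements contain Theorems 1.9–1.11 of [6]. There, C(2) is proved under the additional hypothesis that $0^\#$ does not exist. That a subtle cardinal is the exact consistency strength in D(3) is due to Lücke [8].

### Named sets

Fix a weakly shrewd $\kappa$. Call a set $y$ *named* if $\{y\}$ is $\Sigma_2$-definable with parameters in $H(\kappa)$.

A named parameter in a $\Sigma_2$ formula can be replaced by its definition. So a set defined by a $\Sigma_2$ formula from named sets is named, and Corollary 3 holds for every named $z$. In particular **$\kappa$ is not named**, since otherwise Corollary 3(b) would apply to "$\kappa=z$".

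Each definition used below is evaluated correctly in every $V_\gamma$ that contains the objects involved and has $\gamma$ an uncountable limit cardinal. So each is $\Sigma_2$ by (F2).

**Lemma 6.** *$\kappa$ is shrewd if and only if every named ordinal is below $\kappa$. In that case $\kappa$ is inaccessible.*

*Proof.* Suppose that all named ordinals are below $\kappa$. For each cardinal $\mu<\kappa$, the cardinal $2^\mu$ is named, so $\kappa$ is inaccessible. Let $A\subseteq V_\kappa$ and $V_{\kappa+\beta}\models\Phi(A,\kappa)$. Corollary 3(b) gives $\alpha<\kappa$ such that $V_{\alpha+\bar\beta}\models\Phi(A\cap V_\alpha,\alpha)$ for some $\bar\beta$. The least such $\bar\beta$ is named, so it is below $\kappa$. Thus $\kappa$ is shrewd.

Conversely, let $\kappa$ be shrewd. Suppose that an ordinal $\delta\ge\kappa$ is the unique solution $y$ of a $\Sigma_2$ formula $\varphi(y,z)$, where $z\in H(\kappa)$. Take $\psi$ as in (F2) and put $A=\{z\}$. The statement $\exists y\,\exists z'\in A\ \psi(y,z')$ holds in some $V_\gamma$ with $\gamma>\kappa$. Shrewdness then gives $y\in V_\kappa$ with $\varphi(y,z)$, a contradiction. ∎

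**Proof of Theorem C.** By Lemma 6 there is a least named ordinal $\varepsilon\ge\kappa$. It exceeds $\kappa$, and it is a cardinal because $|\varepsilon|$ is named. This proves the first assertion. Let $\delta>\kappa$ be any named cardinal, so that $\varepsilon\le\delta$. We use the following observation.

$(*)$ *If $\gamma>\kappa$ is a named limit ordinal, then $V_\gamma\models\mathrm{SR}^-_n(\kappa)$ for all $n$.*

Indeed, a class $\mathcal C$ of structures definable over $V_\gamma$ with parameters in $H(\kappa)$ is a named set. So $\mathrm{SR}^-_{\mathcal C}(\kappa)$ holds by Corollary 3(a). It also holds in $V_\gamma$, which contains all maps between its elements.

(1) Suppose that no $\rho\in(\alpha,\delta)$ satisfies $\mathrm{SR}^-_n(\rho)$. By the reflection theorem, this statement holds in $V_\gamma$ for some limit ordinal $\gamma>\delta$. The least such $\gamma$ is named. This contradicts $(*)$, since $\kappa\in(\alpha,\delta)$.

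(2) Suppose that $z\in V_\kappa=H(\kappa)$ and $V_\varepsilon\models\exists y\,\psi(y,z)$. The least rank of a witness is named and below $\varepsilon$, so it is below $\kappa$. Hence $V_\kappa\prec V_\varepsilon$, and $\kappa$ belongs to
$$S=\{\eta<\varepsilon:\eta\text{ is inaccessible and }V_\eta\prec V_\varepsilon\}.$$
Since $\sup S$ is named and $\kappa$ is not, there is $\eta\in S$ above $\kappa$. By $(*)$ for $\varepsilon$ and elementarity, $\eta$ is as required.

(3) Suppose that $\varepsilon$ is not subtle in $L$. The $<_L$-least counterexample $(C,\langle d_\alpha:\alpha<\varepsilon\rangle)$ is named. For $\beta<\kappa$, the ordinal $\min(C\setminus\beta)$ is named and below $\varepsilon$, so it is below $\kappa$. Thus $\kappa\in C$.

Apply Corollary 3(b), with $A=d_\kappa$, to the statement "$\kappa\in C$ and $A=d_\kappa$". We get $\alpha\in C\cap\kappa$ with $d_\kappa\cap\alpha=d_\alpha$, a contradiction.

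(4) If $\varphi$ is $\Sigma_2$, then so is $\varphi^L$: by (F1), it says that $\varphi$ holds in $L_\theta$ for some uncountable cardinal $\theta$. A description of $\kappa$ in $L$ would therefore give one in $V$. So in $L$, the cardinal $\kappa$ is weakly shrewd and hence inaccessible. By (3), $L$ has an inaccessible above $\kappa$. Apply Lemma 5 in $L$. ∎

### Proof of Theorem D

Let $\delta$ be subtle. We use subtlety in the following form.

$(**)$ *If $C\subseteq\delta$ is club and $D_\alpha\subseteq V_\alpha$ for $\alpha\in C$, then $D_\alpha\subseteq D_\beta$ for some $\alpha<\beta$ in $C$.*

To see this, fix a bijection $f:\delta\to V_\delta$. Shrink $C$ to the club of its elements $\alpha$ with $f[\alpha]=V_\alpha$, and put $d_\alpha=f^{-1}[D_\alpha]$ for these $\alpha$.

(1) Let $C\subseteq\delta$ be a club, which we may assume consists of strong limit cardinals. Suppose that each $\alpha\in C$ has a description $(\varphi_\alpha,A_\alpha)$. Writing $\chi_A$ for the characteristic function of $A$, apply $(**)$ to
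$$D_\alpha=\{(\varphi_\alpha,\xi,\chi_{A_\alpha}(\xi)):\xi<\alpha\}.$$
We get $\alpha<\beta$ with $\varphi_\alpha=\varphi_\beta$ and $A_\alpha=A_\beta\cap\alpha$. This is impossible, since $(\varphi_\beta,A_\beta)$ is a description.

So by Lemma 1, some element of $C$ is weakly shrewd and inaccessible. If $\delta$ is the least subtle cardinal, then $\{\delta\}$ is $\Sigma_2$-definable without parameters. By Lemma 6, this element is then not shrewd.

(2) By C(3), $L$ has a subtle cardinal. Apply D(1) and then C(2) in $L$. The resulting transitive model of $T$ is also a model of $T$ in $V$.

(3) Theorem A gives (f)⇒(e), and Lemma 6 gives (d)⇒(b). The implications (e)⇒(d) and (c)⇒(b) are trivial. By C(3), statement (b) implies that (a) holds in $L$. By D(1), (a) implies (c).

If (e) is consistent, then so is (f), by compactness and C(1) with $\delta=2^{\aleph_0}$. It remains to force (e) from (a). As in [6, Lemma 3.13], we add Cohen reals and permute their coordinates.

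Let $\delta$ be subtle, let $\mathbb P=\mathrm{Add}(\omega,\delta)$, and let $\mathbb P_\alpha=\mathrm{Add}(\omega,\alpha)\subseteq\mathbb P$. Since $\mathbb P$ forces $2^{\aleph_0}\ge\delta$, it suffices to show that it forces the existence of a weakly shrewd cardinal below $\delta$.

Suppose not. By weak homogeneity and Lemma 1, for each infinite cardinal $\alpha<\delta$ there are a formula $\varphi_\alpha$ and a nice name $\dot A_\alpha$ for a subset of $\alpha$ such that
$$\Vdash_{\mathbb P}\ (\varphi_\alpha,\dot A_\alpha)\text{ is a description of }\alpha .$$
By the countable chain condition, $\dot A_\alpha$ involves at most $\alpha$ coordinates. A permutation of $\delta$ moves these coordinates into $\alpha$, and the induced automorphism preserves the displayed statement. So we may assume that $\dot A_\alpha$ is a $\mathbb P_\alpha$-name. Apply $(**)$ to
$$D_\alpha=\{(\varphi_\alpha,\xi,i,p):\xi<\alpha,\ i<2,\ p\in\mathbb P_\alpha,\ p\Vdash_{\mathbb P}\chi_{\dot A_\alpha}(\xi)=i\}.$$
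We get $\alpha<\beta$ with $D_\alpha\subseteq D_\beta$. In particular $\varphi_\alpha=\varphi_\beta$.

Let $G$ be $\mathbb P$-generic. For each $\xi<\alpha$, some $p\in G\cap\mathbb P_\alpha$ decides "$\xi\in\dot A_\alpha$", and $p$ decides "$\xi\in\dot A_\beta$" in the same way. Hence $\dot A_\alpha^G=\dot A_\beta^G\cap\alpha$. This contradicts the fact that $(\varphi_\beta,\dot A_\beta^G)$ is a description in $V[G]$. ∎
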